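\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\allowdisplaybreaks

\title{\bf Necessary and sufficient conditions for variance dominance in regression adjustment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Enlarging the regression model used to analyze a randomized experiment can make the treatment effect estimator less precise. Earlier work gave sufficient conditions under which this never happens. We give necessary and sufficient conditions. For a binary treatment they cover every pair of least squares estimators defined by affine restrictions on the slopes, whether or not the models are nested and whether or not the covariate expectation is known. For any number of arms we solve the same problem for the vector of arm means with empirically centred covariates. For hierarchical models we also find the exact worst-case ratio of the two asymptotic variances. With two arms and treatment probability $\pi$, it is always $1$, $\{\pi(1-\pi)\}^{-1}-3$ or $\infty$. Finally, we determine the covariate-dependent assignment probabilities and the link functions under which fully interacted adjustment is guaranteed to do no harm.
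\end{abstract}

\section{Introduction}

Baseline covariates enter the analysis of most randomized experiments through a linear regression. Randomization makes the resulting estimator consistent even if the regression is misspecified, so the choice of regressors is mainly a question of precision. Since this choice is usually made before the outcomes are seen, comparisons that hold for every distribution of the data are especially useful. An estimator \emph{uniformly dominates} another if there is no distribution under which its asymptotic variance is the larger of the two.

The classical comparisons involve the difference in means (ANOVA), the regression with covariate main effects (ANCOVA), and the regression that also has all treatment-covariate interactions (ANHECOVA). ANCOVA can be less precise than ANOVA when the allocation is unequal \citep{freedman}, whereas ANHECOVA uniformly dominates both \citep{yang,tsiatis,lin,negi}. \citet{ye} and \citet{zhao} treated several arms. The latter paper also studied restricted least squares and proved its efficiency when the restriction is correct. The work closest to ours is that of \citet{ryz}, who allowed each main effect and each interaction to be either estimated or held fixed. Their two main theorems show that a larger model uniformly dominates a smaller one if its main effects and interactions are suitably matched.

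Those conditions are only sufficient. When they fail, they do not say whether precision can be lost, or how much. They also leave out models that are not nested and restrictions that tie several coefficients together. We are not aware of later work that settles these questions.

In this article we determine the uniform dominance relation for a binary treatment and arbitrary affine restrictions on the slopes (Theorems~\ref{thm:known} and~\ref{thm:unknown}). The conditions of \citet{ryz} turn out not to be necessary. Consider, for instance, models in which every interaction comes with its main effect. Adding an interaction for a covariate that is already present never hurts. Under unequal allocation, adding a new covariate can hurt, even with its interaction, unless all covariates in the enlarged model are interacted. Theorem~\ref{thm:ratio} gives the largest possible loss for such models, with any number of arms and any contrast. Theorem~\ref{thm:multi} characterizes dominance for the vector of arm means. We then examine the suggestion of \citet{ryz} that dominance is confined to linear models and constant assignment probabilities, and turn it into two exact statements. The lemmas are proved in Appendix~\ref{app}. Numbered results of \citet{ryz} refer to the arXiv version of that paper.

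\section{Linear regression adjustment with restricted slopes}\label{sec:setup}

Let $(A_i,X_i,Y_i)$, $i=1,\dots,n$, be independent copies of $(A,X,Y)$, with treatment $A\in\{0,\dots,K-1\}$, $K\ge2$, covariates $X\in\R^p$ and outcome $Y\in\R$. Except in Section~\ref{sec:beyond}, $A$ is independent of $X$ and the probabilities $\pi_a=\mathrm{pr}(A=a)>0$ are fixed. We assume that $X$ and $Y$ have finite second moments and that $\Sigma=\cov(X)$ is positive definite. Put $\Pi=\diag(\pi_a)$ and
\[
\mu_a=E(Y\mid A=a),\quad \Theta_a=\Sigma^{-1}\cov(X,Y\mid A=a),\quad
\sigma_a^2=\var(Y-\Theta_a^TX\mid A=a),
\]
and assume $\sigma_a^2>0$. The estimand is $c^T\mu$ for some $c\in\R^K$. For $K=2$ we write $\pi=\pi_1$, and $c=(-1,1)^T$ gives the average treatment effect.

We collect arm-specific slopes in a $K\times p$ matrix $B$ with rows $B_a^T$, and define $\Theta$ likewise. A \emph{model} is a nonempty affine subspace $\M\subseteq\R^{K\times p}$. Its \emph{direction} is the linear space $\M-\M$. Consider the least squares problem
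\begin{equation}\label{eq:ls}
\min_{m\in\R^K,\,B\in\M}\ \sum_{i=1}^n\{Y_i-m_{A_i}-B_{A_i}^T(X_i-\xi)\}^2 .
\end{equation}
The fitted value of $m$ is denoted by $\hat\mu$ when $\xi=E(X)$ is known, and by $\tilde\mu$ when $\xi$ is the sample mean $\bar X$. For $K=2$ we put $\hat\beta=\hat\mu_1-\hat\mu_0$ and $\tilde\beta=\tilde\mu_1-\tilde\mu_0$.

For subspaces $S\subseteq\R^K$ and $H\subseteq\R^p$, let $S\otimes H=\spn\{uh^T:u\in S,h\in H\}$. We write $s\otimes H$ when $S$ is spanned by $s$. The span of all rows of all matrices in a space $L$ is $\row(L)\subseteq\R^p$. The vectors supported on $D\subseteq\{1,\dots,p\}$ form the space $\R^D$. Standard basis vectors are denoted by $e_j$, and $\one\in\R^K$ is the vector of ones.

\begin{example}\label{ex:ryz}
Let $K=2$. Let $\Gamma,\Delta\subseteq\R^p$ be Cartesian products in which each factor is $\R$ or a single point, and let $G$ and $D$ index their factors equal to $\R$. \citet{ryz} consider the models
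\[
B_0=\gamma,\qquad B_1=\gamma+\delta,\qquad\gamma\in\Gamma,\ \delta\in\Delta .
\]
Thus $G$ indexes the estimated main effects and $D$ the estimated interactions.
\end{example}

\begin{example}\label{ex:hier}
For any $K$, take $\Gamma$ and $G$ as above and a set $D\subseteq G$. We call
\[
\M=\{\one\gamma^T:\gamma\in\Gamma\}+\R^K\otimes\R^D
\]
a \emph{hierarchical} model. Each covariate has a prespecified common slope, an estimated common slope, or a separate slope in each arm. ANOVA, ANCOVA and ANHECOVA are hierarchical. If $X_1$ is the baseline outcome and $D=\{2,\dots,p\}$, then $\Gamma=\{1\}\times\R^{p-1}$ gives the difference-in-differences estimator and $\Gamma=\R^p$ gives the lagged-dependent-variable estimator.
\end{example}

\section{A complete analysis of linear regression-adjusted estimators}

\subsection{Reduction to a geometric problem}

Equip $\R^p$ with the norm $\|h\|^2=h^T\Sigma h$, and $\R^{K\times p}$ with the inner product
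\[
\langle B,C\rangle=\mathrm{tr}(B^T\Pi C\Sigma)=\sum_a\pi_aB_a^T\Sigma C_a .
\]
We write $L\ominus L'$ for the orthogonal complement of $L'$ in $L$. This space depends on $\Sigma$. Let $R$ be the residual of $\Theta$ after orthogonal projection onto $\M$. Define
\[
Q=\diag(c_a^2/\pi_a),\qquad\tilde Q=Q-cc^T,\qquad T=\Pi^{-1}Q,\qquad\tilde T=\Pi^{-1}\tilde Q .
\]
The matrix $\tilde Q$ is positive semidefinite by the Cauchy--Schwarz inequality. Hence left multiplication by $T$ or $\tilde T$ is self-adjoint and positive semidefinite for $\langle\cdot,\cdot\rangle$. The first lemma restates familiar variance formulas \citep{lin,ye,zhao,ryz} in this notation.

\begin{lemma}\label{lem:var}
Let $\nu=\sum_ac_a^2\sigma_a^2/\pi_a$. Then $\sqrt n\,c^T(\hat\mu-\mu)$ and $\sqrt n\,c^T(\tilde\mu-\mu)$ are asymptotically normal with mean zero and respective variances
\[
V=\nu+\langle R,TR\rangle,\qquad
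\tilde V=\nu+\|\Theta^Tc\|^2+\langle R,\tilde TR\rangle .
\]
Every positive definite $\Sigma$, every $\Theta$ and all positive $\sigma_a^2$ occur together under some distribution.
\end{lemma}

From now on we compare two models $\M_1,\M_2$ with directions $L_1,L_2$, residuals $R_1,R_2$ and variances $V_k,\tilde V_k$, $k=1,2$. For a fixed $\Sigma$ the comparison is settled by the next lemma.

\begin{lemma}\label{lem:fixed}
Fix $\Sigma$, and let $L$ be the direction of the affine hull of $\M_1\cup\M_2$. Then $V_1\le V_2$ for every $\Theta$ if and only if
\begin{equation}\label{eq:fixed}
T(L\ominus L_1)=\{0\}\quad\text{and}\quad T(L\ominus L_2)\subseteq L .
\end{equation}
The same holds for $\tilde V_1\le\tilde V_2$, with $\tilde T$ in place of $T$.
\end{lemma}

\begin{remark}\label{rem:generic}
Orthogonal projections onto fixed subspaces are rational functions of $\Sigma$. So \eqref{eq:fixed} holds either for all $\Sigma$ or only on a set of Lebesgue measure zero. When uniform dominance fails, almost every covariance matrix therefore admits a counterexample.
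\end{remark}

The main difficulty is to decide when \eqref{eq:fixed} holds for all $\Sigma$. With two arms, the inclusion in \eqref{eq:fixed} can do so in only two ways.

\begin{lemma}\label{lem:key}
Let $L'\subsetneq L$ be subspaces of $\R^{2\times p}$, and let $T$ be any $2\times2$ matrix such that $\Pi T$ is symmetric. Then $T(L\ominus L')\subseteq L$ for every $\Sigma$ if and only if
\[
TL\subseteq L\qquad\text{or}\qquad s\otimes\row(L)\subseteq L'\ \text{ for some nonzero }s\in\R^2 .
\]
In the second case $L\ominus L'\subseteq s_\perp\otimes\R^p$, where $s_\perp\ne0$ satisfies $s_\perp^T\Pi s=0$.
\end{lemma}

The first alternative is an invariance condition of the kind that makes ordinary and generalized least squares agree \citep{kruskal}. The second says that the smaller model already adjusts, with one pattern $s$ of slopes across the arms, for every covariate direction estimated in the larger model.

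\subsection{Covariates with known expectation}

In this subsection and the next, $K=2$ and $c=(-1,1)^T$.

\begin{theorem}\label{thm:known}
Let $\M_1\ne\M_2$ be any two models. Then $\hat\beta_1$ uniformly dominates $\hat\beta_2$ if and only if $\M_1\supseteq\M_2$ and at least one of the following holds:
\begin{enumerate}
\item[(a)] $\pi=1/2$;
\item[(b)] $L_1=\{B:B_0\in H_0,\ B_1\in H_1\}$ for some subspaces $H_0,H_1\subseteq\R^p$;
\item[(c)] $s\otimes\row(L_1)\subseteq L_2$ for some nonzero $s\in\R^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $T=\diag\{(1-\pi)^{-2},\pi^{-2}\}$ is invertible. The first condition in \eqref{eq:fixed} therefore says that $L=L_1$, that is, $\M_1\supseteq\M_2$. In that case $L_2\subsetneq L_1$. By Lemma~\ref{lem:key}, the second condition then holds for all $\Sigma$ exactly when $TL_1\subseteq L_1$ or (c) holds. If $\pi=1/2$, then $T$ is scalar and every subspace is invariant. Otherwise a subspace is invariant exactly when it is the sum of its intersections with the two eigenspaces of $T$, which is (b).
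\end{proof}

\subsection{Covariates with unknown expectation}

With empirical centring, only one combination of the two slopes affects the variance. Put
\[
z=\Big(\frac{\pi}{1-\pi},\frac{1-\pi}{\pi}\Big)^T,\qquad
w(B)=B^T\Pi z=\pi B_0+(1-\pi)B_1 .
\]
Direct calculation gives $\tilde Q=\Pi zz^T\Pi/\{\pi(1-\pi)\}$, so that
\begin{equation}\label{eq:rankone}
\tilde TB=\frac{z\,w(B)^T}{\pi(1-\pi)},\qquad
\langle R,\tilde TR\rangle=\frac{\|w(R)\|^2}{\pi(1-\pi)} .
\end{equation}

\begin{theorem}\label{thm:unknown}
Let $\M_1\ne\M_2$ be any two models. Then $\tilde\beta_1$ uniformly dominates $\tilde\beta_2$ if and only if at least one of the following holds:
\begin{enumerate}
\item[(a)] $z\otimes w(L_1)\subseteq L_1$ and $w(\M_1)\supseteq w(\M_2)$;
\item[(b)] $\M_1\supseteq\M_2$ and $s\otimes\row(L_1)\subseteq L_2$ for some nonzero $s\in\R^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (b) is sufficient by Lemmas~\ref{lem:fixed} and~\ref{lem:key}. Under (a), every $h\in w(L_1)$ satisfies $h^T\Sigma w(R_1)=\langle R_1,zh^T\rangle=0$. Thus $\|w(R_1)\|$ is the distance from $w(\Theta)$ to $w(\M_1)$. Since $w(\Theta)-w(R_2)\in w(\M_2)\subseteq w(\M_1)$, we obtain $\|w(R_1)\|\le\|w(R_2)\|$. Dominance follows from \eqref{eq:rankone}.

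Conversely, assume dominance. Taking $\Theta\in\M_2$ forces $w(R_1)=0$, so $w(\M_2)\subseteq w(\M_1)$. If $\tilde TL_1\subseteq L_1$, then (a) holds by \eqref{eq:rankone}. Suppose therefore that $\tilde TL_1\not\subseteq L_1$.

We claim that the space $L$ of Lemma~\ref{lem:fixed} equals $L_1$. If not, Lemma~\ref{lem:key} applies to $L_1\subsetneq L$, because $\tilde T(L\ominus L_1)=\{0\}$ for every $\Sigma$. In its first case, the self-adjoint map $\tilde T$ preserves $L$ and $L\ominus L_1$, and hence preserves $L_1$. In its second case, $s\otimes\row(L)\subseteq L_1$ and $\tilde T$ annihilates a nonzero matrix $s_\perp h^T$. Then $z^T\Pi s_\perp=0$, so $z$ is a multiple of $s$ and $\tilde TL_1\subseteq z\otimes\row(L)\subseteq L_1$. Both cases contradict our supposition.

Hence $L=L_1$ and $\M_1\supseteq\M_2$. Lemmas~\ref{lem:fixed} and~\ref{lem:key}, now applied to $L_2\subsetneq L_1$, give (b).
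\end{proof}

Nesting is not necessary in Theorem~\ref{thm:unknown}. For example, $\M_1=z\otimes\R^p$ satisfies (a) for every $\M_2$. So the unweighted regression of $Y$ on $1$, $A$ and $z_A(X-\bar X)$ is as efficient as ANHECOVA, with half as many slopes. The ``tyranny of the minority'' estimator of \citet{lin} achieves this by weighting.

\begin{corollary}\label{cor:ryz}
Consider two distinct models of the form in Example~\ref{ex:ryz}. Call them nested if $\Gamma_1\supseteq\Gamma_2$ and $\Delta_1\supseteq\Delta_2$, and consider the condition
\begin{equation}\label{eq:new}
G_1\cup D_1\subseteq G_2\quad\text{or}\quad G_1\cup D_1\subseteq D_2 .
\end{equation}
\begin{enumerate}
\item[(i)] $\hat\beta_1$ uniformly dominates $\hat\beta_2$ if and only if the models are nested and at least one of $\pi=1/2$, $G_1\subseteq D_1$ and \eqref{eq:new} holds.
\item[(ii)] $\tilde\beta_1$ uniformly dominates $\tilde\beta_2$ if and only if either the models are nested and \eqref{eq:new} holds, or
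\[
\Gamma_1+(1-\pi)\Delta_1\supseteq\Gamma_2+(1-\pi)\Delta_2
\quad\text{and}\quad
\begin{cases}D_1=G_1&\text{if }\pi\ne1/2,\\ D_1\subseteq G_1&\text{if }\pi=1/2.\end{cases}
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The columns of a matrix in $L_k$ vary independently. Column $j$ ranges over $\{0\}$, the multiples of $(1,1)^T$, the multiples of $(0,1)^T$, or $\R^2$, according as $j$ lies in neither $G_k$ nor $D_k$, only in $G_k$, only in $D_k$, or in both. So Theorem~\ref{thm:known}(b) is equivalent to $G_1\subseteq D_1$, and $\row(L_1)=w(L_1)=\R^{G_1\cup D_1}$.

The inclusion $s\otimes\row(L_1)\subseteq L_2$ says that $L_2$ allows $s$ in every column $j\in G_1\cup D_1$. For distinct nested models these columns are not all unrestricted in $L_2$. Thus $s$ must be a multiple of $(1,1)^T$ or $(0,1)^T$, and the inclusion becomes \eqref{eq:new}.

Finally, $w(\M_k)=\Gamma_k+(1-\pi)\Delta_k$. The vector $z$ is never a multiple of $(0,1)^T$, and it is a multiple of $(1,1)^T$ exactly when $\pi=1/2$. This translates Theorem~\ref{thm:unknown}(a) into the display in (ii).
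\end{proof}

Theorem~1 of \citet{ryz} is the sufficiency in (i) when $\pi=1/2$ or $G_1\subseteq D_1$. Their Theorem~2 is the sufficiency in (ii) for nested models with $D_1=G_1$, and their Remark~1 anticipates a weaker condition at $\pi=1/2$. Table~\ref{tab:order} lists some comparisons decided by Corollary~\ref{cor:ryz}.

\begin{table}[htb]
\centering
\begin{tabular}{llcc}\hline
Model 1&Model 2&$V_1\le V_2$ always&$\tilde V_1\le\tilde V_2$ always\\\hline
$X_1+X_2+A{:}X_1$&$X_1+X_2$&Yes&Yes\\
$X_1+X_2+A{:}X_1$&$X_2$&Iff $\pi=1/2$&Iff $\pi=1/2$\\
$X_1+X_2$&$X_2$&Iff $\pi=1/2$&Iff $\pi=1/2$\\
$X_1+A{:}X_1+A{:}X_2$&$A{:}X_1+A{:}X_2$&Yes&Yes\\
$X_1+A{:}X_1+A{:}X_2$&$X_1+A{:}X_1$&Yes&No\\\hline
\end{tabular}
\caption{Uniform dominance with two covariates. Every model also contains $1+A$, and $A{:}X_j$ denotes the regressor $AX_j$.}\label{tab:order}
\end{table}

\subsection{The worst-case loss of precision}

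We now allow any $K\ge2$ and any contrast $c\ne0$ with $c^T\one=0$. Let $\Lambda=\sup V_1/V_2$ and $\tilde\Lambda=\sup\tilde V_1/\tilde V_2$, where the suprema run over all distributions allowed in Section~\ref{sec:setup}. Letting $\nu\to\infty$ shows that both are at least $1$, so uniform dominance corresponds to the value $1$. Define
\[
\rho=\Big(\sum_a\frac{c_a^2}{\pi_a}\Big)\Big(\sum_a\frac{\pi_a^3}{c_a^2}\Big),
\]
with $\rho=\infty$ if some $c_a=0$. By the Cauchy--Schwarz inequality $\rho\ge1$, with equality exactly when $|c_a|$ is proportional to $\pi_a$. For $u\in\R^K$ write $\psi(u)=u^TQu$ and $\bar u=\sum_a\pi_au_a$. When $K=2$,
\begin{equation}\label{eq:rho2}
\rho=\frac1{\pi(1-\pi)}-3,\qquad\psi(u-\bar u\one)=\rho\,(c^Tu)^2 .
\end{equation}

\begin{lemma}\label{lem:rho}
The supremum of $\psi(u-\bar u\one)/\psi(u)$ over $\{u:\psi(u)>0\}$ is $\rho$.
\end{lemma}

\begin{theorem}\label{thm:ratio}
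Let $\M_1$ and $\M_2$ be hierarchical.
\begin{enumerate}
\item[(a)] If $\M_1\supseteq\M_2$, and $G_1=D_1$ or $G_1=G_2$, then $\Lambda=\tilde\Lambda=1$.
\item[(b)] If $\M_1\supseteq\M_2$, $G_1\ne D_1$ and $G_1\ne G_2$, then $\Lambda=\tilde\Lambda=\rho$.
\item[(c)] If $\M_1\not\supseteq\M_2$, then $\Lambda=\infty$. In this case $\tilde\Lambda=\rho$ if $K=2$ and $\Gamma_1\supseteq\Gamma_2$, and $\tilde\Lambda=\infty$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
Note that $\M_1\supseteq\M_2$ exactly when $\Gamma_1\supseteq\Gamma_2$ and $D_1\supseteq D_2$. Choose a $\Sigma$-orthonormal basis of $\R^p$ adapted to
\[
H_1=\R^{D_1},\qquad H_2=\R^{G_1}\ominus H_1,\qquad H_3=\R^p\ominus\R^{G_1}.
\]
For a basis vector $h$, put $\theta=\Theta\Sigma h$ and $r_k=R_k\Sigma h$. By Lemma~\ref{lem:var}, $V_k-\nu$ and $\tilde V_k-\nu$ are the sums over the basis of
\[
v_k=\psi(r_k)\quad\text{and}\quad
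\tilde v_k=\psi(r_k)-(c^Tr_k)^2+(c^T\theta)^2\ \ge\ (c^T\theta)^2 ,
\]
respectively. Since $L_1$ is the orthogonal sum of $\R^K\otimes H_1$ and $\one\otimes H_2$, we have $r_1=0$ on $H_1$ and $r_1=\theta-\bar\theta\one$ on $H_2$.

\emph{Upper bounds.} Suppose $\Gamma_1\supseteq\Gamma_2$. On $H_1$ we have $v_1\le v_2$ and $\tilde v_1\le\tilde v_2$. The rows of both fitted matrices $\Theta-R_k$ lie in $\Gamma_1$, so the rows of $R_1-R_2$ lie in $\R^{G_1}$. Hence $r_1=r_2$ on $H_3$. Only $H_2$ remains, and it is trivial if $G_1=D_1$.

Let $h\in H_2$. If $D_1\supseteq D_2$, then $\theta-r_2$ is a multiple of $\one$. Consequently $r_1=r_2-\bar r_2\one$, and $\tilde v_k=v_k$ for $k=1,2$. If also $G_1=G_2$, then $\bar r_2=\langle R_2,\one h^T\rangle=0$, which proves (a). In general Lemma~\ref{lem:rho} gives $v_1\le\rho v_2$ when $\rho<\infty$, and hence the upper bound in (b). If $K=2$, then whatever $D_2$ is, \eqref{eq:rho2} gives $\tilde v_1=\rho(c^T\theta)^2\le\rho\tilde v_2$. This is the upper bound in (c).

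\emph{Lower bound in (b).} We first find $\Sigma$ and a unit vector $h\in H_2$ whose projection onto $\R^{G_2}$ is arbitrarily short. If there is an $i\in G_1\setminus(G_2\cup D_1)$, take $\Sigma=I$ and $h=e_i$. Otherwise there are $i\in D_1\setminus G_2$ and $j\in G_2\setminus D_1$, and we take
\[
\Sigma=I+t(e_ie_j^T+e_je_i^T),\qquad h=\frac{e_j-te_i}{(1-t^2)^{1/2}},\qquad t\uparrow1 .
\]
The projection of $h$ onto $\R^{G_2}$ then has length $(1-t^2)^{1/2}$.

Let $\Theta=\one\gamma^T+uh^T$ with $\gamma\in\Gamma_2$. Then $V_1=\tilde V_1=\nu+\psi(u-\bar u\one)$. As $L_2\subseteq\R^K\otimes\R^{G_2}$, the norm of $R_2-uh^T$ can be made arbitrarily small. So $V_2$ and $\tilde V_2$ can be made arbitrarily close to $\nu+\psi(u)$. Let $\nu\to0$ and apply Lemma~\ref{lem:rho}.

\emph{Lower bounds in (c).} Take $\Sigma=I$. If there is a $\gamma\in\Gamma_2\setminus\Gamma_1$, let $\Theta=\one\gamma^T$. Then $V_2=\tilde V_2=\nu$, while $R_1=\one d^T$ with $d\ne0$ and $V_1=\tilde V_1=\nu+\psi(\one)\|d\|^2$. Both ratios diverge as $\nu\to0$.

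Otherwise $\Gamma_1\supseteq\Gamma_2$ and there is a $j\in D_2\setminus D_1$. For $\Theta=\one\gamma^T+ue_j^T$ with $\gamma\in\Gamma_2$,
\[
V_1=\tilde V_1=\nu+\psi(u-\bar u\one),\qquad V_2=\nu,\qquad\tilde V_2=\nu+(c^Tu)^2 .
\]
Any $K-1$ of the linear forms $u_a-\bar u$ are independent, and $c$ has at least two nonzero entries. So the quadratic form $u\mapsto\psi(u-\bar u\one)$ has rank at least $\min(2,K-1)$. In particular $\Lambda=\infty$. If $K\ge3$, the form cannot vanish on the hyperplane $c^Tu=0$, so $\tilde\Lambda=\infty$. If $K=2$, then \eqref{eq:rho2} gives $\tilde\Lambda\ge\rho$.
\end{proof}

For two arms allocated in the ratios $1{:}1$, $2{:}1$, $3{:}1$ and $9{:}1$, the constant $\rho$ is $1$, $3/2$, $7/3$ and $73/9$. For a comparison of two arms out of three or more it is infinite, even under equal allocation. Part (b) applies directly to the estimators in Example~\ref{ex:hier}.

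\begin{corollary}\label{cor:did}
Let $K=2$. The worst-case variance ratio of ANCOVA to ANOVA is $\{\pi(1-\pi)\}^{-1}-3$. The same is true of the ratio of the lagged-dependent-variable estimator to the difference-in-differences estimator. In both comparisons, uniform dominance holds if and only if $\pi=1/2$.
\end{corollary}

\begin{remark}
Corollary~2 of \citet{ryz} states the second dominance relation without a restriction on $\pi$. For the estimators defined in their Example~2, equal allocation is needed; Section~\ref{sec:num} gives a counterexample. The relation holds for every $\pi$ if the lagged-dependent-variable regression also includes the interaction with the baseline outcome.
\end{remark}

\subsection{All arm means simultaneously}

An analysis may report several contrasts, or nonlinear summaries such as ratios of means. It is then natural to ask for $\tilde V_1\le\tilde V_2$ for every $c\in\R^K$, which orders the asymptotic covariance matrices of $\tilde\mu$. Let
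\[
F=\{h\in\R^p:uh^T\in L_1\text{ for all }u\in\R^K\}
\]
be the space of covariate directions that are fully interacted in the first model. Let $P$ be the Euclidean orthogonal projection matrix with kernel $F$. Let $S\subseteq\R^K$ be spanned by the columns of the matrices $BP$, $B\in L_1$. None of these objects depends on the distribution.

\begin{theorem}\label{thm:multi}
Let $K\ge2$, and let $\M_1,\M_2$ be any two models. Then $\tilde V_1\le\tilde V_2$ for every $c\in\R^K$ and every distribution if and only if
\[
\M_1\supseteq\M_2,\qquad L_1P\subseteq L_2,\qquad S\otimes F\subseteq L_2 .
\]
\end{theorem}

\begin{proof}
Taking $c=e_a$ and $c=e_a+e_b$ shows that the matrices $\tilde Q$ span all symmetric $K\times K$ matrices. By Lemma~\ref{lem:fixed}, the ordering is therefore equivalent to $\M_1\supseteq\M_2$ together with
\begin{equation}\label{eq:sym}
\Pi^{-1}N(L_1\ominus L_2)\subseteq L_1\quad\text{for all symmetric $N$ and all $\Sigma$.}
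\end{equation}
We claim that \eqref{eq:sym} is equivalent to
\begin{equation}\label{eq:inF}
L_1\ominus L_2\subseteq\R^K\otimes F\quad\text{for all }\Sigma .
\end{equation}
Clearly \eqref{eq:inF} implies \eqref{eq:sym}.

Assume \eqref{eq:sym}. Fix a linear functional $\ell$ on $L_1$ that vanishes on $L_2$, and let $C_\Sigma\in L_1\ominus L_2$ represent it in the inner product given by $\Sigma$. Every element of $L_1\ominus L_2$ arises from some such $\ell$. For $u\in\R^K$, let $H_u$ be the span of the vectors $C_\Sigma^Tu$ as $\Sigma$ varies. Taking $N=uu^T$ shows that $\Pi^{-1}uh^T\in L_1$ for all $h\in H_u$. Hence
\begin{equation}\label{eq:lu}
h^T\Sigma C_\Sigma^Tu=\ell(\Pi^{-1}uh^T)=:\ell_u(h),\qquad h\in H_u,
\end{equation}
and the right side does not depend on $\Sigma$.

Suppose $H_u\ne\{0\}$. Then $\ell_u\ne0$ by \eqref{eq:lu}. Take $h\in H_u$ with $h^Th=1$ and $\ell_u(h)\ne0$. Let $\Sigma_t=I-(1-t)hh^T$ and $C_t=C_{\Sigma_t}$, with $t\downarrow0$. By \eqref{eq:lu}, $h^TC_t^Tu=\ell_u(h)/t$ diverges. So the vectors $v$ for which $C_t^Tv$ stays bounded form a proper subspace of $\R^K$. This subspace contains every $v$ with $h\notin H_v$. Indeed, $I-hh^T$ is then positive definite on $H_v$, and $d=C_t^Tv$ satisfies
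\[
d^T(I-hh^T)d\le d^T\Sigma_td=\ell_v(d).
\]
Thus $h\in H_v$, and so $\Pi^{-1}vh^T\in L_1$, for all $v$ outside a proper subspace. These $v$ span $\R^K$, so $h\in F$. The vectors $h$ just considered span $H_u$. Hence $H_u\subseteq F$ for every $u$, which proves \eqref{eq:inF}.

Taking orthogonal complements in $L_1$, we can write \eqref{eq:inF} as $L_1P_\Sigma^T\subseteq L_2$, where $P_\Sigma$ is the $\Sigma$-orthogonal projection with kernel $F$. Every complement of $F$ is orthogonal to $F$ for some $\Sigma$. So $P_\Sigma$ ranges over all projections with kernel $F$, which are the matrices $P+\Phi P$ with the range of $\Phi$ contained in $F$. The condition becomes $BP\in L_2$ and $BP\Phi^T\in L_2$ for all $B\in L_1$ and all such $\Phi$. The matrices $BP\Phi^T$ span $S\otimes F$.
\end{proof}

The conditions have a simple reading when each covariate is restricted separately. Every covariate whose restriction is relaxed must become fully interacted. Moreover, the smaller model must already estimate, for that covariate, every pattern of slopes across arms that is estimated for a covariate that does not end up fully interacted.

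\section{Variance ordering under general assignment and nonlinear links}\label{sec:beyond}

Let $K=2$, and let $\pi(X)=\mathrm{pr}(A=1\mid X)$ be known and bounded away from $0$ and $1$. Put $m_a(X)=E(Y\mid A=a,X)$ and $\mu_a=E\{m_a(X)\}$. We estimate $\mu_1-\mu_0$ by fitting a regression in each arm and averaging the difference of the two fitted functions over all $n$ units.

Consider first linear regression with weights $1/\pi(X)$ in the treated arm and $1/\{1-\pi(X)\}$ in the control arm. Regression on $(1,X)$ gives weighted ANHECOVA, and regression on $1$ gives weighted ANOVA. Simulations of \citet{gao} show that the former can be less precise. Let $\X$ be the space of random variables spanned by the $X_j-E(X_j)$, and let $\X_+$ be the span of $\X$ and the constants.

Both results below use the following identity. For square-integrable functions $h_0,h_1$ of $X$ with mean zero, define
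\[
\phi(h)=\frac{A(Y-\mu_1-h_1)}{\pi(X)}-\frac{(1-A)(Y-\mu_0-h_0)}{1-\pi(X)}+h_1-h_0 .
\]

\begin{lemma}\label{lem:aipw}
Suppose that, in each arm $a$, the weighted residuals sum to zero and the fitted function converges in probability to $\mu_a+h_a$ within a fixed finite-dimensional space of square-integrable functions. Then the estimator has asymptotic variance $\var\phi(h)$. With $\pi=\pi(X)$, $k=h_1/\pi+h_0/(1-\pi)$ and $\zeta_a=m_a-\mu_a-h_a$,
\begin{equation}\label{eq:gain}
\var\phi(0)-\var\phi(h)=E\{\pi(1-\pi)k^2\}+2E[k\{(1-\pi)\zeta_1+\pi\zeta_0\}] .
\end{equation}
\end{lemma}

\begin{proposition}\label{prop:ps}
Fix the law of $X$ and the function $\pi(\cdot)$. Weighted ANHECOVA is at least as efficient as weighted ANOVA for every conditional law of $Y$ if and only if $\X$ or $\X_+$ is closed under multiplication by $\pi(X)$. This requires $\pi(X)$ to take finitely many values almost surely, and to be constant if $X$ has a density.
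\end{proposition}

\begin{proof}
The limit $\mu_a+h_a$ of the weighted fit is the $L^2$ projection of $m_a$ onto $\X_+$. So $h_a\in\X$ and $\zeta_a\perp\X_+$ can be chosen freely. The expression \eqref{eq:gain} is affine in $(\zeta_0,\zeta_1)$. It is therefore always nonnegative exactly when $(1-\pi)k$ and $\pi k$ lie in $\X_+$ for all $h_0,h_1\in\X$. In terms of the odds $\omega=\pi/(1-\pi)$, this says
\begin{equation}\label{eq:odds}
\omega\X\subseteq\X_+\quad\text{and}\quad\omega^{-1}\X\subseteq\X_+ .
\end{equation}
Under \eqref{eq:odds}, either $\omega\X\subseteq\X$ or $\X_+=\X+\omega\X$. In the second case $\omega^{-1}\X_+\subseteq\X_+$.

Now suppose $\X$ or $\X_+$ is closed under multiplication by $f$, where $f$ is one of $\pi,\omega,\omega^{-1}$. The Cayley--Hamilton theorem gives a nonzero polynomial $\chi$ with $\chi(f)\{X-E(X)\}=0$ almost surely, so $f$ takes finitely many values. Every function of $f$ is then a polynomial in $f$, and the space is closed under multiplication by every function of $\pi(X)$. This shows that \eqref{eq:odds} is equivalent to the stated condition.

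It also shows that $1\{\pi(X)=v\}\{X_1-E(X_1)\}$ is almost surely an affine function of $X$ for each $v$. If $X$ has a density, a nonzero affine function vanishes with probability zero. Hence $\mathrm{pr}\{\pi(X)=v\}$ is $0$ or $1$.
\end{proof}

The condition holds when $\pi(X)$ is constant within strata and $\X_+$ is spanned by the stratum indicators and their products with the other covariates. This is the familiar adjustment within each stratum \citep{liu}.

Next let $\pi$ be constant, and let $g:\R\to\R$ be an inverse link that is twice continuously differentiable with $g'>0$. In arm $a$, fit $g(\alpha+b^TX)$ by solving the canonical score equations
\[
\sum_{i:A_i=a}(1,X_i^T)^T\{Y_i-g(\alpha+b^TX_i)\}=0 .
\]
\citet{guo} noted that the resulting estimator has no general efficiency guarantee. \citet{cohen} gave Poisson and logistic examples of a loss, and a calibration that removes it. In fact a loss is possible for every nonlinear link and every allocation.

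\begin{proposition}\label{prop:link}
For any $\pi\in(0,1)$, this estimator uniformly dominates ANOVA if and only if $g$ is affine. For any other $g$, dominance already fails with one three-valued covariate and a two-valued outcome.
\end{proposition}

\begin{proof}
An affine $g$ gives ANHECOVA. Otherwise choose $\alpha$ with $g''(\alpha)\ne0$, and numbers $y_-<g(\alpha)<y_+$. For the logistic link these may be $0$ and $1$. Let $X$ be uniform on $\{-1,0,1\}$ and put $W=X^2-2/3$, which is orthogonal to $1$ and $X$. Set
\[
m_1=g(\alpha+\pi tX)+\eta W,\qquad m_0=g\{\alpha-(1-\pi)tX\}+\eta W .
\]
Fix a small $\eta$ with $\eta g''(\alpha)<0$. For all small $t$, these are the conditional means of an outcome with values in $\{y_-,y_+\}$.

The first terms of $m_1$ and $m_0$ solve the population score equations. The Jacobian of these equations is negative definite, and the sample equations depend only on cell frequencies and cell means. So, with probability tending to one, the sample equations have a unique solution, and it is consistent. Lemma~\ref{lem:aipw} applies with $\zeta_0=\zeta_1=\eta W$. In the Taylor expansion of $k$ the linear terms cancel, leaving $k=\tfrac12g''(\alpha)t^2W+o(t^2)$. Since $E(W^2)=2/9$, the difference \eqref{eq:gain} is $\tfrac29\eta g''(\alpha)t^2+o(t^2)$. This is negative for small $t\ne0$.
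\end{proof}

\section{Numerical illustration}\label{sec:num}

The values in this section are exact and follow from Lemma~\ref{lem:var}. Take $\pi=1/4$ and an independent error $\epsilon\sim N(0,3/16)$, so that $\nu=1$ and $\rho=7/3$.

In the first scenario, $X\sim N(0,1)$ is the baseline outcome and $Y=(A+1/4)X+\epsilon$. The difference-in-differences estimator uses the slope $1$ and has asymptotic variance $2$. The lagged-dependent-variable estimator uses the pooled slope $1/2$ and has asymptotic variance $10/3$. As the error variance decreases to zero, the ratio increases to the bound $7/3$ of Corollary~\ref{cor:did}.

In the second scenario, $X_1$ and $X_2$ are jointly normal with mean zero, unit variances and correlation $\sqrt3/2$, and $Y=(A-3/4)(2X_2-\sqrt3X_1)+\epsilon$. Table~\ref{tab:num} shows that adding both $X_1$ and $A{:}X_1$ to the model with $X_2$ raises the variance. Adding interactions to the model with $X_1+X_2$ does not.

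\begin{table}[htb]
\centering
\begin{tabular}{lclc}\hline
Terms besides $1+A$&$\tilde V$&Terms besides $1+A$&$\tilde V$\\\hline
None&$2$&$X_1+X_2+A{:}X_1$&$10/3$\\
$X_2$&$7/3$&$X_1+X_2+A{:}X_2$&$3$\\
$X_1+X_2$&$10/3$&$X_1+X_2+A{:}X_1+A{:}X_2$&$2$\\\hline
\end{tabular}
\caption{Asymptotic variances in the second scenario.}\label{tab:num}
\end{table}

\section{Discussion}

For a binary treatment, there are exactly two reasons why one least squares adjustment can uniformly dominate another. Either the first model is invariant under $T$ or $\tilde T$, so that least squares finds the best adjustment within it, or the second model already adjusts for all the same covariate directions with one pattern of slopes. The second reason matters when the sample is too small for a fully interacted regression: starting from ANCOVA, interactions can be added in any order without asymptotic loss.

Our results are first-order and keep $p$ fixed. Two questions remain without a closed-form answer. For a single contrast among three or more arms and non-hierarchical models, we have only the algebraic test of Lemma~\ref{lem:fixed} and Remark~\ref{rem:generic}. We have also computed the worst-case variance ratio only for hierarchical models.

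\appendix
\section{Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:var}}

We may assume $E(X)=0$. Let $\hat\pi_a$, $\bar X_a$, $\bar Y_a$, $\hat\Sigma_a$ and $\hat\Theta_a$ be the sample proportion, means, covariance matrix and unrestricted slope in arm $a$. After minimizing \eqref{eq:ls} over $m$, the fitted slope matrix $\hat B$ minimizes
\[
\sum_a\hat\pi_a(B_a-\hat\Theta_a)^T\hat\Sigma_a(B_a-\hat\Theta_a)
\]
over $\M$. The minimizer is continuous in these sample quantities when the form is positive definite. By the law of large numbers, $\hat B\to B^*=\Theta-R$ in probability.

We have $\hat\mu_a=\bar Y_a-\hat B_a^T\bar X_a$ and $\tilde\mu_a=\hat\mu_a+\hat B_a^T\bar X$. Both $\bar X_a$ and $\bar X$ are $O_p(n^{-1/2})$, so replacing $\hat B$ by $B^*$ changes the estimators by $o_p(n^{-1/2})$. Let $\epsilon=Y-\mu_A-\Theta_A^TX$, which satisfies $E(\epsilon\mid A)=0$ and $E(\epsilon X\mid A)=0$. The influence functions of $c^T\hat\mu$ and $c^T\tilde\mu$ are
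\[
\phi=\frac{c_A}{\pi_A}(\epsilon+R_A^TX),\qquad\tilde\phi=\phi+c^TB^*X .
\]
Thus $E(\phi^2)=\nu+\sum_ac_a^2\|R_a\|^2/\pi_a=V$. Also $E(\phi X)=\Sigma R^Tc$, so
\[
E(\tilde\phi^2)=V+2c^TB^*\Sigma R^Tc+\|B^{*T}c\|^2=V+\|\Theta^Tc\|^2-\|R^Tc\|^2=\tilde V .
\]
For the last assertion, take $X\sim N(0,\Sigma)$ and $Y=\Theta_A^TX+\sigma_AZ$, with $Z$ an independent standard normal variable. \qed

\subsection{Proof of Lemma~\ref{lem:fixed}}

We use only that $T$ is self-adjoint and positive semidefinite, so the proof also covers $\tilde T$. Let $\M$ be the affine hull, and let $R\perp L$ be the residual of $\Theta$ from $\M$. Then $R_k=R+C_k$ with $C_k\in L\ominus L_k$. Under the first condition in \eqref{eq:fixed}, $TC_1=0$ and so
\begin{equation}\label{eq:diff}
V_2-V_1=2\langle R,TC_2\rangle+\langle C_2,TC_2\rangle .
\end{equation}
The second condition removes the first term, which proves sufficiency.

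Conversely, suppose $V_1\le V_2$ for all $\Theta$. For $\Theta\in\M_2$ we get $\langle R_1,TR_1\rangle=0$, and hence $TR_1=0$. The affine map $\Theta\mapsto TR_1$ thus vanishes on $\M_1\cup\M_2$, and therefore on $\M$. As $\Theta$ ranges over $\M$, the residual $R_1$ ranges over $L\ominus L_1$. This gives the first condition, and so \eqref{eq:diff} holds. Any $R\perp L$ and $C_2\in L\ominus L_2$ occur together, namely for $\Theta=B+C_2+R$ with $B\in\M_2$. Since \eqref{eq:diff} is nonnegative and affine in $R$, the matrix $TC_2$ is orthogonal to $L^\perp$. Hence $TC_2\in L$. \qed

\subsection{Proof of Lemma~\ref{lem:key}}

\emph{Sufficiency.} The case $TL\subseteq L$ is immediate. Suppose $s\otimes H\subseteq L'$ with $H=\row(L)$. Any $C\in L\ominus L'$ lies in $\R^2\otimes H$ and is orthogonal to $s\otimes H$. So $C=s_\perp h^T$ for some $h\in H$. Then $L$ contains both $s_\perp h^T$ and $sh^T$, and therefore contains $TC=(Ts_\perp)h^T$.

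\emph{Necessity.} Assume that $T(L\ominus L')\subseteq L$ for all $\Sigma$ and that $TL\not\subseteq L$. Then $T$ is not scalar, so it has $\Pi$-orthonormal eigenvectors $u,v$ with distinct eigenvalues. Write $(f,g)$ for the matrix $uf^T+vg^T$, so that
\[
\langle(f,g),(f',g')\rangle=f^T\Sigma f'+g^T\Sigma g' .
\]
Put $H_1=\{f:(f,0)\in L\}$ and $H_2=\{g:(0,g)\in L\}$. For $(f,g)\in L$, the statements $f\in H_1$, $g\in H_2$ and $T(f,g)\in L$ are equivalent. In particular, $L$ has elements outside $H_1\times H_2$.

Fix such an element $(f,g)$. Fix also a nonzero linear functional $\ell$ on $L$ that vanishes on $L'$, and let $(x_\Sigma,y_\Sigma)\in L\ominus L'$ represent it. By assumption $x_\Sigma\in H_1$ and $y_\Sigma\in H_2$. These vectors therefore represent $\ell_1=\ell(\cdot,0)$ on $H_1$ and $\ell_2=\ell(0,\cdot)$ on $H_2$.

\emph{Step 1: a polynomial identity.} Let $f_\Sigma$ and $g_\Sigma$ be the residuals of $f$ and $g$ after $\Sigma$-orthogonal projection onto $H_1$ and $H_2$, respectively. Both are nonzero, $(f_\Sigma,g_\Sigma)\in L$, and
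\[
\ell(f_\Sigma,g_\Sigma)=x_\Sigma^T\Sigma f_\Sigma+y_\Sigma^T\Sigma g_\Sigma=0 .
\]
Evaluate $\ell$ at the same matrix using its representer for $\Sigma'=\Sigma+t\xi\xi^T$, where $\xi\in\R^p$ and $t>0$. Since $x_{\Sigma'}\in H_1$ and $y_{\Sigma'}\in H_2$,
\[
0=x_{\Sigma'}^T\Sigma'f_\Sigma+y_{\Sigma'}^T\Sigma'g_\Sigma
=t\{(\xi^Tx_{\Sigma'})(\xi^Tf_\Sigma)+(\xi^Ty_{\Sigma'})(\xi^Tg_\Sigma)\}.
\]
Dividing by $t$ and letting $t\to0$ gives
\begin{equation}\label{eq:factor}
(\xi^Tx_\Sigma)(\xi^Tf_\Sigma)=-(\xi^Ty_\Sigma)(\xi^Tg_\Sigma)\qquad\text{for all }\xi\in\R^p .
\end{equation}
At least one of $x_\Sigma,y_\Sigma$ is nonzero, so by \eqref{eq:factor} both are. In particular $\ell_1,\ell_2\ne0$.

\emph{Step 2: $H_1=H_2$.} By unique factorization of polynomials in $\xi$, at each $\Sigma$ we have
\[
\text{(i) } x_\Sigma\parallel y_\Sigma\text{ and }f_\Sigma\parallel g_\Sigma,
\qquad\text{or}\qquad
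\text{(ii) } x_\Sigma\parallel g_\Sigma\text{ and }y_\Sigma\parallel f_\Sigma .
\]
Each alternative is the vanishing of a rational function of $\Sigma$, namely a sum of squared $2\times2$ minors. The product of these two functions vanishes on the open cone of positive definite matrices. So one of the alternatives holds for every $\Sigma$.

Suppose it is (ii). Then $g_\Sigma\in H_1$ for all $\Sigma$. Each vector in $g+H_2$ lies outside $H_2$, so it is orthogonal to $H_2$ for some $\Sigma$, and it then equals $g_\Sigma$. Thus $g+H_2\subseteq H_1$, which gives $H_2\subsetneq H_1$. By symmetry $H_1\subsetneq H_2$, a contradiction.

So (i) holds for all $\Sigma$, and $x_\Sigma\in H_2$. Each $h\in H_1$ with $\ell_1(h)>0$ equals $x_\Sigma$ for some $\Sigma$: choose $\Sigma$ so that $h$ is orthogonal to $\ker\ell_1$ and $\|h\|^2=\ell_1(h)$. These vectors span $H_1$, so $H_1\subseteq H_2$. By symmetry $H_1=H_2$.

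\emph{Step 3: the vector $s$.} Fix $\Sigma$ and write $y_\Sigma=\lambda x_\Sigma$. Then \eqref{eq:factor} gives $f_\Sigma=-\lambda g_\Sigma$. Since $H_1=H_2$, we obtain
\[
\ell_2=\lambda\ell_1\qquad\text{and}\qquad f+\lambda g\in H_1 .
\]
The first relation shows that $\lambda$ does not depend on the choice of $(f,g)$. The second shows that it does not depend on $\ell$, because $g\notin H_1$. Hence $f+\lambda g\in H_1$ for every $(f,g)\in L$, the case $(f,g)\in H_1\times H_1$ being trivial.

Let $s=v-\lambda u$ and $H=\{g:(f,g)\in L\text{ for some }f\}$, which contains $H_1$. For $(f,g)\in L$ we have $f\in-\lambda g+H_1\subseteq H$, so $\row(L)=H$. Moreover,
\[
sg^T=(f,g)-(f+\lambda g,0)\in L,\qquad
\ell(sg^T)=(y_\Sigma-\lambda x_\Sigma)^T\Sigma g=0 .
\]
This holds for every functional $\ell$ that vanishes on $L'$, so $sg^T\in L'$. Thus $s\otimes\row(L)\subseteq L'$. \qed

\subsection{Proof of Lemma~\ref{lem:rho}}

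If $c_a=0$, take $u=e_a+t\one$. Then $\psi(u)=t^2\psi(\one)$ and $\psi(u-\bar u\one)=\pi_a^2\psi(\one)$, so the ratio diverges as $t\to0$.

Otherwise $\psi$ is a squared Euclidean norm. The lemma is then an instance of the fact that complementary oblique projections have equal norms \citep{szyld}, and we verify it directly. The functional $u\mapsto\bar u$ has squared dual norm $\sum_a\pi_a^3/c_a^2$ and equals $1$ at $\one$. So the squared distance from $\one$ to the hyperplane $\{v:\bar v=0\}$ is $\psi(\one)/\rho$. Equivalently, the minimum of $\sin^2\angle(v,\one)$ over nonzero $v$ in this hyperplane is $1/\rho$. The vectors $u$ with $u-\bar u\one=v$ are those of the form $v+t\one$, and $\min_t\psi(v+t\one)=\psi(v)\sin^2\angle(v,\one)$. \qed

\subsection{Proof of Lemma~\ref{lem:aipw}}

Let $\mathbb P_n$ denote the sample average, $\mathbb P_{n,a}$ the weighted average in arm $a$, and $\hat f_a$ the fitted function. Since the weighted residuals sum to zero,
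\[
\mathbb P_n\hat f_a=\mathbb P_{n,a}Y-(\mathbb P_{n,a}-\mathbb P_n)\hat f_a .
\]
For each function $f$ in a basis of the given space, $(\mathbb P_{n,a}-\mathbb P_n)f=O_p(n^{-1/2})$. So $\hat f_a$ may be replaced by $\mu_a+h_a$ on the right side, with error $o_p(n^{-1/2})$. Linearizing the weighted averages gives the influence function $\phi(h)$. Finally,
\[
\phi(0)=\phi(h)+(A-\pi)k,\qquad E\{(A-\pi)\phi(h)\mid X\}=(1-\pi)\zeta_1+\pi\zeta_0,
\]
and expanding $E\{\phi(0)^2\}$ yields \eqref{eq:gain}. \qed

\end{document}
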